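# Optimal detection and localization of connected anomalies in $M$-dependent random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fissures in building material are thin, change direction and branch, so that little can be assumed about them beyond connectedness. We determine, up to constant factors, the smallest contrast at which a connected anomaly of unknown shape and position with $k\ge\log T$ pixels can be detected in an image of side length $T$, in every dimension $p\ge2$. In the plane this contrast is $\min\{(\log(1+k/\log T))^{-1/2},\,T/k\}$. In particular, the threshold for undirected paths crossing the image is $(\log T)^{-1/2}$, for which only the upper bound was known. The lower bound rests on a random curve that turns slightly on every scale. The upper bound is attained by a scan statistic that is valid for $M$-dependent noise with four moments, adapts to size and contrast, and is computable in almost linear time. We also show that a planar anomaly of small contrast $\delta$ can be localized up to $\exp(\Theta(\delta^{-2}))\log T$ pixels and no better.

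## 1 Introduction

Scan statistics are well understood if the shape of the anomaly belongs to a small family, see Arias-Castro, Donoho and Huo (2005) and Sharpnack and Arias-Castro (2016). For the localization of patches under dependence see Bonnerjee, Karmakar and Michailidis (2026). Motivated by fissures in concrete, Kirch, Klein and Meyer (2023) prove a functional central limit theorem for contrasts of local means in $M$-dependent fields. Their windows are proportional to the image, and their power results concern straight fissures of macroscopic width. Real fissures are a few pixels wide and have no prescribed shape. This raises the questions of how faint such a fissure may be, whether a fast method can find it, and how precisely.

Detection of arbitrary connected sets was considered by Arias-Castro, Candès and Durand (2011), who obtain the sharp rate for very small sets. Tractable procedures are based on percolation (Arias-Castro and Grimmett, 2013) or convex relaxation (Sharpnack, Krishnamurthy and Singh, 2013; Qian and Saligrama, 2014). The closest results concern paths of length $T$ in planar i.i.d. Gaussian noise. For directed paths with known starting point, Arias-Castro, Candès, Helgason and Zeitouni (2008) show that a contrast $\delta\gg(\log T)^{-1/2}$ is detectable and that $\delta\ll(\log T)^{-1}(\log\log T)^{-1/2}$ is not. Their lower bound uses the unpredictable paths of Benjamini, Pemantle and Peres (1998) and Häggström and Mossel (1998). Chatterjee and Zeitouni (2018) extend the upper bound to unknown starting points and to undirected crossing paths. To our knowledge, no better lower bound has been published for undirected paths or general connected sets.

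We close this gap for undirected paths and, more generally, find the minimax rate for connected anomalies of all sizes $k\ge\log T$ in all dimensions $p\ge2$. The main new ingredient is the planar lower bound. Our test builds on the iterated quadratic forms of Chatterjee and Zeitouni (2018), which were inspired by Lacoin (2010). It is modified to cope with arbitrarily shaped anomalies, dependent heavy-tailed noise and unknown size.

### 1.1 Outline

Section 1.2 introduces the model and Section 1.3 explains the hardest fissures informally. Section 2.1 contains the detection threshold, and Section 2.2 the scan statistic that attains it. Section 3 deals with localization and computation. All proofs are in the appendix.

### 1.2 Statistical model

We observe
$$Y_x=\mu_x+\epsilon_x,\qquad x\in\Lambda=\{1,\dots,T\}^p .$$
Distances on $\mathbb Z^p$ are taken in the supremum norm, and $B(x,r)$ denotes a closed ball. Connectedness refers to nearest neighbors, of which each pixel has $2p$.

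**Assumption 1.1.** The errors are centered with $\mathbb E\epsilon_x^4\le\sigma^4$. They are $M$-dependent, i.e. subfamilies whose index sets have distance larger than $M$ are independent.

Stationarity is not needed. We take $M$, the bound $\sigma$ and the background level $\mu_0$ as known. Since fissures are darker than the background, put
$$X_x=(\mu_0-Y_x)/\sigma,\qquad m_x=\mathbb EX_x .$$
We test $H_0$: $m\equiv0$ against

$H_1(k,\delta)$: $m\ge0$ everywhere, and $m\ge\delta$ on some connected set $F\subset\Lambda$ with $|F|\ge k$.

The *risk* of a test is the sum of its largest type I and its largest type II error probability, over all admissible means and error distributions.

### 1.3 Motivating example: a fissure that keeps turning

The following heuristic is not used in the proofs. A random fissure is invisible if $\delta^2$ times the overlap of two independent copies has a small exponential moment. Suppose that the fissure changes direction by a random angle of order $\kappa$ each time the scale is halved. If its slope has to stay in a fixed cone whatever the angles are, one needs $\kappa\lesssim1/\log T$, as in Arias-Castro et al. (2008). However, its length grows only by a factor $1+O(\kappa^2)$ per scale, as is familiar from Jones (1990). A fissure that may turn freely can therefore afford $\kappa\asymp(\log T)^{-1/2}$.

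Two such curves that are close and nearly parallel on some scale share about $1/\kappa$ pixels. They are nearly parallel again $\Delta$ scales further down with probability about $\Delta^{-1/2}$. Summing over $\Delta\le\log T$ suggests overlaps of order $\sqrt{\log T}/\kappa\asymp\log T$, and hence a threshold $\delta^2\asymp1/\log T$.

## 2 Asymptotic results

### 2.1 Detection threshold for connected anomalies

Define
$$\rho(T,k)=\begin{cases}\min\Big\{\dfrac1{\sqrt{\log(1+k/\log T)}},\ \dfrac Tk\Big\},&p=2,\\[3mm]\min\Big\{1,\ \dfrac{T^{p/2}}k\Big\},&p\ge3.\end{cases}$$

**Theorem 2.1.** *Let $p\ge2$ and $\alpha\in(0,1)$. There are $c,C,T_0>0$, depending only on $p,M,\alpha$, such that the following holds for $T\ge T_0$ and $\log T\le k\le T^p$.*

*(a) If $\delta\le c\rho(T,k)$, every test of $H_0$ against $H_1(k,\delta)$ has risk at least $1-\alpha$. This holds already for i.i.d. Gaussian errors and $m=\delta\mathbf 1_F$.*

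*(b) If $\delta\ge C\rho(T,k)$, the test of Section 2.2, which depends on neither $k$ nor $\delta$, has risk at most $\alpha$.*

**Corollary 2.2.** *Let $p=2$ and restrict $F$ to self-avoiding paths joining the left and the right side of $\Lambda$. There are $c,C>0$ such that, as $T\to\infty$, the minimal risk tends to $1$ if $\delta\le c/\sqrt{\log T}$ and to $0$ if $\delta\ge C/\sqrt{\log T}$.*

**Remark 2.1.** In the plane, connectedness makes vanishing contrasts detectable as soon as $k/\log T\to\infty$. For $p\ge3$ this happens only for $k\gg T^{p/2}$, where the global sum is already optimal. For $p=2$ and $k\asymp T^2$ we recover the order $1/T$ in the power result of Kirch et al. (2023). For $k$ of smaller order than $\log T$ the threshold depends on the tails of the errors.

The planar lower bounds follow from the next theorem. Identify $\mathbb R^2$ with $\mathbb C$. For a subset of $\mathbb R^p$, let $\operatorname{Pix}(\cdot)$ be the set of lattice points whose closed unit cube meets it. The pixel set of a curve is connected.

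**Theorem 2.3.** *There are absolute constants $c,C>0$ such that for every power of two $n\ge1$ there is a random curve $\gamma:[-4n,4n]\to\mathbb C$ with*
$$|\gamma(t)-t|\le n/2,\qquad \tfrac14|t-s|\le|\gamma(t)-\gamma(s)|\le2|t-s|\tag{2.1}$$
*and the following property. Let $U$ be independent of $\gamma$ and uniform on $[0,n)^2$, and let $\Gamma=\operatorname{Pix}(U+\gamma)$. If $K\ge1$ and $H\subset\mathbb Z^2$ is finite with $|H\cap B(x,r)|\le Kr$ for all $x$ and all $r\ge1$, then*
$$\mathbb E\,e^{\lambda|\Gamma\cap H|}\le1+C\lambda\frac{|H|}n\qquad\text{for }0\le\lambda\le\frac c{K\log(2n)} .\tag{2.2}$$

By (2.1), every realization of $\Gamma$ is itself an admissible set $H$, with an absolute constant $K$ and $n\le|\Gamma|\le Cn$.

### 2.2 Scan statistic for the detection of fissures of unknown shape

Fix $\eta\in(0,1/2]$, which governs the computing time. The constants $A\ge1$, $\tau\in(0,1]$, $b_*\in\mathbb N$ and $G$ below depend only on $p,M,\eta$ and are chosen in Appendix B. We set $X_x=0$ outside $\Lambda$.

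#### 2.2.1 A quadratic filter

Let $p=2$. For an integer $b$ and $u\in\mathbb Z^2$ let $W_u=B(bu,3b)\cap\mathbb Z^2$ and $w(x,y)=|x-y|^{-1}\mathbf 1\{b^{0.9}\le|x-y|\le b\}$. The filter
$$(\mathcal T_bX)_u=\frac1{Ab}\Big(\sum_{x\in W_u}X_x+\frac\tau{\sqrt{\log b}}\sum_{x,y\in W_u}w(x,y)X_xX_y\Big)\tag{2.3}$$
produces an image that is coarser by the factor $b$. Its quadratic part turns a contrast $s$ into a contrast of order $s^2\sqrt{\log b}$. Its linear part ensures that large fluctuations occur only together with large means.

For a *scale* $I\ge0$ put
$$b_i=b_*^{16^{I-i}}\ (0\le i\le I),\qquad R=b_0\cdots b_{I-1},\qquad X^{(0)}=X,\quad X^{(i+1)}=\mathcal T_{b_i}X^{(i)}\ (i<I).$$
We use all scales with $R^2\log T\le T^2$. For $p\ge3$ we use only $I=0$, so that $R=1$ and no filter is applied.

#### 2.2.2 Scanning the filtered image

A site $u$ of $X^{(I)}$ represents the block $Ru+[0,R)^p$. Let $\mathcal C_i(u)$ be the set of sites of $X^{(i)}$ that enter the computation of $X^{(I)}_u$. Thus $\mathcal C_I(u)=\{u\}$ and $\mathcal C_i(u)=\bigcup_{v\in\mathcal C_{i+1}(u)}W_v$. We call $u$ *marked* if
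$$X^{(i)}_x>b_i^{0.7}/2\qquad\text{for some }i\le I\text{ and }x\in\mathcal C_i(u).$$
Let $N=\lceil\eta\log T\rceil$. A connected set of $N$ sites whose blocks meet $\Lambda$ is *significant* if at least half of its sites are marked. Let $\widehat F_I$ be the union of the blocks of all significant sets. The test rejects if $\widehat F_I\ne\emptyset$ for some scale, or if
$$\sum_{x\in\Lambda}X_x\ge2\big((2M+1)^pT^p/\alpha\big)^{1/2}.\tag{2.4}$$

**Theorem 2.4.** *Let Assumption 1.1 hold, let $m\ge0$ and let $T$ be large. For every scale $I$, each of the following statements holds with probability at least $1-T^{-2}$.*

*(a) Every point of $\widehat F_I$ lies within distance $(N+4)R$ of $\{x:m_x>0\}$. In particular, $\widehat F_I=\emptyset$ under $H_0$.*

*(b) $F\subset\widehat F_I$, for any given connected $F$ with $m\ge\delta$ on $F$, $|F|\ge R^2\log T$ and $\delta\sqrt{\log b_0}\ge G$.*

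## 3 Further results

### 3.1 Localization

In applications a scan is used to select small areas for more expensive post-processing. The next theorem shows how small these areas can be. Here $d_H$ is the Hausdorff distance.

**Theorem 3.1.** *Let $p=2$. There are $c,C>0$ such that the following holds for large $T$ and $C/\sqrt{\log T}\le\delta\le c$. Consider all models in which $F$ is connected, $|F|\ge T$, $m\ge\delta$ on $F$ and $m=0$ elsewhere.*

*(a) For a scale $I$ depending only on $\delta$, with probability at least $1-1/T$,*
$$F\subset\widehat F_I\qquad\text{and}\qquad d_H(\widehat F_I,F)\le e^{C/\delta^2}\log T .$$

*(b) For every estimator $\widehat F$ there is such a model, with i.i.d. Gaussian errors, in which $d_H(\widehat F,F)\ge e^{c/\delta^2}\log T$ with probability at least $1/3$.*

### 3.2 Algorithmic aspects

Each value of (2.3) takes $O(b^2\log b)$ operations by the fast Fourier transform. There are $O(\log\log T)$ scales, so all marks are obtained in $T^{p+o(1)}$ operations. We use the standard bound $(2pe)^N$ for the number of connected sets of size $N$ through a given site. Enumerating these sets costs $T^{p+\eta\log(2pe)+o(1)}$ operations. As $\eta$ only affects constants in the theorems, the optimal rate is attained in time $O(T^{p+\varepsilon})$ for any fixed $\varepsilon>0$.

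## 4 Conclusions

We have determined how faint a connected anomaly may be and, in the plane, how precisely it can be located. One almost linear-time procedure attains both rates. The results identify orders only: our constants are large, and a practical version would have to be calibrated by simulation. The lower bound uses that the curve may turn through any angle, so it does not apply to directed paths. Unknown background levels, and the additional structure of surface-like fissures in three dimensions, are not treated.

# Appendix

Throughout, $c$ and $C$ denote positive constants that may change from line to line, and $T$ is large.

## A Proofs

For the lower bounds, take i.i.d. $\mathcal N(0,\sigma^2/2)$ errors and $m=\delta\mathbf 1_F$ with a random set $F$. Let $F'$ be an independent copy and $\lambda=2\delta^2$. Under $H_0$ the likelihood ratio has second moment $\mathbb Ee^{\lambda|F\cap F'|}$. By the Cauchy–Schwarz inequality, every test has risk at least
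$$1-\tfrac12\big(\mathbb Ee^{\lambda|F\cap F'|}-1\big)^{1/2},\tag{A.1}$$
compare Addario-Berry et al. (2010).

**Proof of Theorem 2.1 (a).** We use the random sets of Proposition E.1. Let $c_3>0$ be a sufficiently small constant. The constant $c$ of the theorem is chosen afterwards.

*Case 1: $k>c_3T^p$.* Take $F=\Lambda$. Then $\lambda|F|\le2c^2T^{2p}/k^2\le2c^2/c_3^2$.

*Case 2: $k\le c_3T^p$, and $p\ge3$ or $k\ge\sqrt T$.* Let $k'=\max\{k,T\}$ and let $n$ be the largest power of two with $n^{p-1}\le c_3T^p/k'$. Then $n\le T/30$. Let $\mathcal Z$ be a cube of side $\lfloor T/(2n)\rfloor$, with $q$ sites. The resulting set $F$ fits into $\Lambda$, and
$$|F|\ge c_1qn\ge c_14^{-p}k'/c_3\ge k,\qquad qn^{2-p}\le Ck'^2/T^p .$$
We have $\lambda\le2c^2\min\{1,T^p/k^2\}$, and also $\lambda\le Cc^2/\log T$ if $p=2$. Hence the proposition applies and gives $\mathbb Ee^{\lambda|F\cap F'|}\le e^{Cc^2}$.

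*Case 3: $p=2$ and $k<\sqrt T$.* Let $\mathcal Z$ be a row of $q=\lceil\log T\rceil$ sites, and let $n$ be the smallest power of two with $c_1qn\ge k$. Then $\log(2n)\le C\log(1+k/\log T)$, so the proposition applies for small $c$. The set lies in a deterministic square of side $O(\sqrt T)$, of which $\Lambda$ contains at least $T/C$ disjoint translates. Choosing one of them uniformly gives
$$\mathbb Ee^{\lambda|F\cap F'|}\le1+CT^{-1}e^{Cc^2\log T}.$$

In all cases (A.1) is at least $1-\alpha$ for small $c$. ∎

**Proof of Theorem 2.1 (b).** The sum in (2.4) has variance at most $(2M+1)^pT^p$. By Chebyshev's inequality and Theorem 2.4 (a), the type I error is at most $\alpha/4+1/T$. If $\delta k\ge CT^{p/2}$, Chebyshev's inequality also bounds the type II error by $\alpha/4$.

It remains to treat the first term in $\rho$. For $p\ge3$, Theorem 2.4 (b) applies with $I=0$ once $\delta\ge G/\sqrt{\log b_*}$. For $p=2$, let $I$ be the largest scale with $R^2\le k/\log T$. The value of $R$ for scale $I+1$ is at most $(b_0^{16})^{16/15}$, so $1+k/\log T\le b_0^{35}$. Hence Theorem 2.4 (b) applies once $\delta^2\log(1+k/\log T)\ge35G^2$. ∎

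**Proof of Corollary 2.2.** The upper bound follows from the previous proof with $k=T$ and (2.4) omitted. For the lower bound, take a power of two $n\in(T/6,T/3]$. By (2.1), $U+\gamma$ stays in a fixed horizontal strip of height $2n$ and traverses a fixed interval of length $6n$. A fixed translate of $\Gamma$ thus contains a self-avoiding left-right crossing $F$ of $\Lambda$. By (2.2) with $H=\Gamma'$, we get $\mathbb Ee^{\lambda|F\cap F'|}\le1+C\lambda\to1$. ∎

**Proof of Theorem 2.4.** Induction gives $\mathcal C_0(u)\subset B(Ru,4R)$, so the marks are $(M+8)$-dependent. Let $\chi=(M+9)^p$. Among any $N/2$ sites, at least $N/(2\chi)$ lie in one residue class modulo $M+9$, and their marks are independent.

Call a site *wrong* if it is marked although $m=0$ on $\mathcal C_0(u)$. In the situation of (b), call it wrong also if it is unmarked although its block meets $F$. By Lemma B.2, a site is wrong with probability at most $\beta$. So the probability that some connected set of $N$ sites, all of whose blocks meet $\Lambda$, has at least $N/2$ wrong sites is at most
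$$T^p(2pe)^N2^N\beta^{N/(2\chi)}\le T^{-2},\tag{A.2}$$
if $\beta=\beta(p,M,\eta)$ is small enough. Outside this event, every significant set has a site $u$ such that $\mathcal C_0(u)$ contains a pixel with $m_x>0$. This gives (a).

For (b), the sites whose blocks meet $F$ form a connected set with at least $|F|/R^2\ge N$ elements. Each of them lies in a connected subset of size $N$, and that subset is significant. ∎

**Proof of Theorem 3.1.** (a) Take the smallest $I$ with $\delta\sqrt{\log b_0}\ge G$. Then $R\le b_0^{16/15}\le e^{C'/\delta^2}$ for a constant $C'$, and $R^2\log T\le T$ if $C$ is large. Now apply Theorem 2.4.

(b) Let $c'$ be a small constant and $n$ the largest power of two with $n\le e^{2c'/\delta^2}$. For $\delta$ in the stated range, $\lambda\log(2n)\le6c'$ and $n\le T^{1/4}$. Apply Proposition E.1 to a row of $q=\lceil\log T\rceil+1$ sites. Place the resulting set at a uniformly chosen one of at least $\sqrt T$ disjoint heights in $\Lambda$, with fixed horizontal position.

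Let $F_0$ be the column of $\Lambda$ through the first site of the row, and let $F_1$ be the union of $F_0$ and the random set. Both are connected, and $d_H(F_0,F_1)\ge n\log T$. For testing $F_0$ against $F_1$, the likelihood ratio has second moment at most $1+T^{-1/2}e^{C\delta^2q}$, which tends to $1$ if $c$ is small. So by (A.1), the test that rejects if $d_H(\widehat F,F_0)\ge\frac12n\log T$ has risk $1-o(1)$. Hence, in one of the models, $\widehat F$ has error at least $\frac12n\log T\ge e^{c'/\delta^2}\log T$ with probability at least $\frac12-o(1)$. ∎

## B Size and power results for Section 2.2

Let $D=\max\{M,6\}$ and $b>D^2$. If $X$ is $D$-dependent, then $\mathcal T_bX$ is $6$-dependent. Since $w$ vanishes on dependent pairs, $(\mathcal T_bX)_u$ has mean
$$m'_u=\frac{L+\tau Q}A,\qquad L=\frac1b\sum_{x\in W_u}m_x,\qquad Q=\frac1{b\sqrt{\log b}}\sum_{x,y\in W_u}w(x,y)m_xm_y .$$
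In particular, nonnegative means remain nonnegative.

**Lemma B.1.** *There is $A=A(D)\ge1$ such that the following holds for $\tau\le1$, all large $b$ with $b^{-0.1}\le\tau^2$, and every $D$-dependent field $X$ on $\mathbb Z^2$ with fourth moments and means $m\ge0$.*

*(a) If $m_x\le b^{0.7}$ and $\|X_x-m_x\|_4\le1+m_x$ on $W_u$, then $\|(\mathcal T_bX)_u-m'_u\|_4\le1+A\tau m'_u$.*

*(b) If $m\ge s$ on a connected set of diameter at least $2b$ which meets $bu+[0,b)^2$, then $m'_u\ge\tau s^2\sqrt{\log b}/(20A)$.*

*Proof.* (a) All sums run over $W_u$. Put $\xi=X-m$ and $g_x=\sum_yw(x,y)m_y$. We have $\|\xi_x\|_4^2\le2(1+b^{0.7}m_x)$, $w\le b^{-0.9}$ and $\sum_xw(x,y)^2\le C\log b$. Therefore
$$\max_xg_x\le b^{0.1}L,\qquad\sum_xg_x^2\le Cb^2L^2\log b,\qquad\sum_xm_xg_x=bQ\sqrt{\log b},$$
where the second bound uses the triangle inequality in $\ell^2$. Lemma C.1 now yields
$$\begin{aligned}\Big\|\frac1b\sum\xi_x\Big\|_4^2&\le C(1+b^{-0.3}L),\\ \Big\|\frac1{b\sqrt{\log b}}\sum g_x\xi_x\Big\|_4^2&\le C(L^2+b^{-0.2}LQ),\\ \Big\|\frac1{b\sqrt{\log b}}\sum w(x,y)\xi_x\xi_y\Big\|_4^2&\le C(1+b^{-0.3}L+b^{-0.5}Q).\end{aligned}$$
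These three sums enter $A((\mathcal T_bX)_u-m'_u)$ with coefficients $1$, $2\tau$ and $\tau$. Its norm is thus at most
$$C\big(1+\tau L+b^{-0.1}(L+Q)\big)\le2C\big(1+\tau(L+\tau Q)\big),$$
with $C$ depending only on $D$. Take $A=2C$.

(b) Let $x_0$ be a point of the set in $bu+[0,b)^2$. By connectedness and the bound on the diameter, every point $x$ of the set has another point of the set at each distance $r\le b$. So there are at least $b$ points $x$ of the set within distance $b$ of $x_0$, and their partners lie in $W_u$. Hence
$$bQ\sqrt{\log b}\ge bs^2\sum_{b^{0.9}\le r\le b}\frac1r\ge\frac{bs^2\log b}{20}.\qquad∎$$

Given $\beta\in(0,1)$ from (A.2), we fix the constants in the following order:

- $\tau$ such that $(4A\tau)^4\le\beta$;
- $b_*$ so large that Lemma B.1 applies to all $b\ge b_*$, that $b_*^{-0.7}\le A\tau$, and that $2600\,b_*^{-2/3}\le\beta$;
- $G>\max\{80A/\tau,\ b_*^{0.7}\sqrt{\log b_*}\}$.

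**Lemma B.2.** *(a) If $m=0$ on $\mathcal C_0(u)$, then $u$ is marked with probability at most $\beta$.*

*(b) If $F$ is as in Theorem 2.4 (b) and the block of $u$ meets $F$, then $u$ is marked with probability at least $1-\beta$.*

*Proof.* Write $m^{(i)}=\mathbb EX^{(i)}$.

(a) By Lemma B.1 (a), all variables $X_x^{(i)}$ with $x\in\mathcal C_i(u)$ are centered with $L^4$-norm at most $1$. For $i<I$, the set $\mathcal C_i(u)$ has radius at most $4b_i\cdots b_{I-1}\le4b_i^{16/15}$. So $|\mathcal C_i(u)|\le81b_i^{32/15}$ for all $i\le I$. By Markov's inequality, the probability is at most
$$\sum_i81\,b_i^{32/15}\cdot16\,b_i^{-2.8}\le2600\,b_*^{-2/3}\le\beta .$$

(b) Let $F^{(i)}$ be the connected set of sites of $X^{(i)}$ whose blocks, of side $b_0\cdots b_{i-1}$, meet $F$. If $I\ge1$, then $F$ has diameter at least $\sqrt{|F|}-1\ge4R$. So $F^{(i)}$ has diameter at least $2b_i$ for $i<I$.

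We claim that $m^{(i)}\ge G/\sqrt{\log b_i}$ on $F^{(i)}$. This holds for $i=0$ by assumption. If it holds for $i$, then Lemma B.1 (b) and $\log b_i=16\log b_{i+1}$ give on $F^{(i+1)}$
$$m^{(i+1)}\ge\frac{\tau G^2}{80A\sqrt{\log b_{i+1}}}\ge\frac G{\sqrt{\log b_{i+1}}}.$$
In particular, $m^{(I)}_u>b_I^{0.7}$.

Let $i$ be the first level at which some $x\in\mathcal C_i(u)$ has $m_x^{(i)}>b_i^{0.7}$. Since $A\tau\le1$, Lemma B.1 (a) can be applied successively on all lower levels. It gives $\|X^{(i)}_x-m^{(i)}_x\|_4\le1+A\tau m_x^{(i)}$. Therefore
$$P\big(X_x^{(i)}\le b_i^{0.7}/2\big)\le\big(2b_*^{-0.7}+2A\tau\big)^4\le\beta .\qquad∎$$

## C Moment bounds for $M$-dependent random variables

**Lemma C.1.** *Let $(\xi_x)_{x\in\mathbb Z^2}$ be centered and $D$-dependent, with $v_x=\|\xi_x\|_4^2<\infty$. Let $a$ and $w$ be finitely supported, with $w(x,y)=0$ for $|x-y|\le D+1$. Then, with $C=C(D)$,*
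$$\Big\|\sum a_x\xi_x\Big\|_4^2\le C\sum a_x^2v_x,\qquad\Big\|\sum w(x,y)\xi_x\xi_y\Big\|_4^2\le C\sum w(x,y)^2v_xv_y .$$

*Proof.* The inequalities of Burkholder (1973) and Minkowski give $\|\sum d_i\|_4^2\le C\sum\|d_i\|_4^2$ for martingale differences $d_i$. Splitting $\mathbb Z^2$ into residue classes modulo $2D+2$ proves the first bound.

For the second, it suffices to let $x$ range over one class and $y$ over its translate by a vector $d$ with $|d|\le D+1$. The pairs $(\xi_x,\xi_{x+d})$ are then independent, and terms within one pair vanish. Order the pairs, and split the double sum according to whether $x$ or $y$ belongs to the later pair. Each part is a sum of martingale differences of the form $\xi_x\sum_{y\text{ earlier}}w(x,y)\xi_y$, or the same with $x$ and $y$ interchanged. The two factors are independent, so the first bound completes the proof. ∎

## D Random curves

In this section $|\cdot|$ is the complex modulus. Let $2^J=32n$ and $\kappa=\kappa_0/\sqrt J$, where $\kappa_0$ is a small absolute constant. The constants in Lemmas D.1 and D.2 do not depend on $\kappa_0$. Let
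$$\varphi(u)=\cos^2(\pi u/4)\,\mathbf 1\{|u|\le2\}.$$
Then $\varphi'$ is Lipschitz, $\varphi\ge0.8$ on $[-\frac12,\frac12]$, and $-0.8\le\varphi'\le-0.55$ on $[\frac12,\frac32]$. For $1\le j\le J$ and $h\in\mathbb Z$ let
$$\zeta_{j,h}=\mathrm i\kappa\,\xi_{j,h}+\kappa^2\xi'_{j,h},$$
where all variables are independent, $\xi_{j,h}$ is uniform on $[-1,-\frac12]\cup[\frac12,1]$, and $\xi'_{j,h}$ is uniform on $[-1,1]$. Starting from $\gamma_J(t)=t$ for $t\in\mathbb R$, define
$$\gamma_{j-1}(t)=\gamma_j(t)+2^j\sum_h\zeta_{j,h}\,\varphi(2^{-j}t-h)\,V_j(2^jh),\qquad V_j=\gamma_j',\tag{D.1}$$
and put $\gamma=\gamma_0$. Let $\mathcal F_j$ be generated by the coefficients of levels larger than $j$. By induction,
$$\gamma_j(t)\text{ and }V_j(t)\text{ depend only on those }\zeta_{l,h}\text{ with }l>j\text{ and }|2^lh-t|<4\cdot2^l .\tag{D.2}$$

### D.1 Deterministic properties

The next two lemmas hold for arbitrary coefficients in the rectangle $\mathcal D=\{\mathrm i\kappa\xi+\kappa^2\xi':|\xi|,|\xi'|\le1\}$.

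**Lemma D.1.** *For $0\le j\le J$:*

*(a) $\frac12\le|V_j|\le2$ and $\operatorname{Lip}(V_j)\le C\kappa2^{-j}$.*

*(b) $|\gamma(t)-\gamma_j(t)|\le C\kappa2^j$ and $\big|\operatorname{Re}\big[(\gamma(t)-\gamma_j(t))/V_j(t)\big]\big|\le C\kappa^22^j$.*

*(c) $\gamma(t)-\gamma(s)=(t-s)V_j(s)+O(\kappa2^j)$ for $|t-s|\le16\cdot2^j$. Moreover, (2.1) holds on all of $\mathbb R$.*

*Proof.* (a) Suppose the bounds on $|V_l|$ hold for $l\ge j$. Differentiating (D.1) gives $\operatorname{Lip}(V_j)\le\sum_{l>j}C\kappa2^{-l}$. So $V_j(2^jh)/V_j(t)=1+O(\kappa)$ in all nonzero terms of (D.1), and
$$V_{j-1}(t)/V_j(t)=1+\mathrm i\kappa\sum_h\xi_{j,h}\varphi'(2^{-j}t-h)+O(\kappa^2).$$
The modulus of this ratio is $1+O(\kappa^2)$. Hence $|\log|V_{j-1}||\le CJ\kappa^2=C\kappa_0^2\le\log2$, which continues the induction.

(b) Sum (D.1) over the levels $l\le j$. The first bound is immediate. In the nonzero terms of level $l$ we have $V_l(2^lh)/V_j(t)=1+O(\kappa(1+j-l))$. So level $l$ contributes $O(\kappa^22^l(1+j-l))$ to the real part, and the second bound follows.

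(c) By (a), $\gamma_j(t)-\gamma_j(s)=(t-s)V_j(s)+O(\kappa2^{-j}|t-s|^2)$. Together with (b), this gives the expansion. It also gives the lower bound in (2.1): choose $2^j\asymp|t-s|$ if $1\le|t-s|\le2^J$, take $j=0$ for smaller distances, and use (b) with $j=J$ for larger ones. The other bounds in (2.1) follow from (a) with $j=0$ and (b) with $j=J$. ∎

Let $\theta_l(t)=\sum_{j>l}\operatorname{Arg}(V_{j-1}(t)/V_j(t))$. This is an argument of $V_l(t)$.

**Lemma D.2.** *Fix all coefficients except $\zeta=\zeta_{j,h}$. Then $\gamma(s)$ and $V_l(s)$ are complex affine functions of $\zeta$, and:*

*(a) $\partial_\zeta V_l(s)/V_l(s)=\varphi'(2^{-j}s-h)+O(\kappa)$ for all $l<j$.*

*(b) $|\partial_\zeta\gamma(s)|\ge2^j/4$ if $|2^{-j}s-h|\le\frac12$.*

*Proof.* The functions are affine because each step (D.1) is complex linear in $\gamma_j$. Put $Z_l=\partial_\zeta V_l/V_l$. Then
$$Z_{j-1}(t)=\varphi'(2^{-j}t-h)\,V_j(2^jh)/V_{j-1}(t)=\varphi'(2^{-j}t-h)+O(\kappa),$$
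and $\operatorname{Lip}(Z_{j-1})\le C2^{-j}$. For $l<j$, (D.1) gives
$$Z_{l-1}(t)-Z_l(t)=\sum_{h'}\zeta_{l,h'}\,\varphi'(2^{-l}t-h')\,\frac{V_l(2^lh')}{V_{l-1}(t)}\,\big(Z_l(2^lh')-Z_l(t)\big).$$
The factor in front of the last bracket is supported on $|t-2^lh'|\le2^{l+1}$. It is $O(\kappa)$ and has Lipschitz constant $O(\kappa2^{-l})$. Hence
$$\operatorname{Lip}(Z_{l-1})\le(1+C\kappa)\operatorname{Lip}(Z_l),\qquad\|Z_{l-1}-Z_l\|_\infty\le C\kappa2^l\operatorname{Lip}(Z_l).$$
The total change is at most $C\kappa\sum_{l<j}((1+C\kappa)/2)^{j-l}=O(\kappa)$, which proves (a). In particular, $|\partial_\zeta V_l|\le C$. Summing (D.1) gives $\partial_\zeta\gamma(s)=2^j\varphi(2^{-j}s-h)V_j(2^jh)+O(\kappa2^j)$, and (b) follows. ∎

### D.2 Hitting a point with prescribed directions

From now on $\kappa_0$ is fixed. Let $C_1$ be a constant, let $J\ge a_0\ge a_1\ge\dots\ge a_\nu\ge0$ be integers, and let $\omega_1,\dots,\omega_\nu\in\mathbb R$. Define
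$$\mathcal O(s)=\bigcap_{l=1}^\nu\big\{\operatorname{dist}(\theta_{a_l}(s),\,\omega_l+\pi\mathbb Z)\le C_1\kappa\big\},\qquad\Pi=\prod_{l=1}^\nu(1+a_{l-1}-a_l)^{-1/2}.$$

**Lemma D.3.** *With $C$ depending only on $C_1$:*

*(a) $P(\mathcal O(s))\le C^\nu\Pi$.*

*(b) If $j=a_0-6$ satisfies $2^j\ge\kappa^{-2}$, then for every $x\in\mathbb C$,*
$$\sum_{s\in\mathbb Z}P\big(|\gamma(s)-x|\le2,\ \mathcal O(s)\ \big|\ \mathcal F_j\big)\le\frac{C^{\nu+1}}{\kappa2^j}\,\Pi .$$

*Proof.* Let $a\le a'$ and $d=a'-a$, and fix arbitrary values in $\mathcal D$ for the coefficients of levels larger than $a'$. We first show that
$$P\big(\operatorname{dist}(\theta_a(s),\omega+\pi\mathbb Z)\le C_1\kappa\big)\le C(1+d)^{-1/2}.\tag{D.3}$$
On each level $l\in(a,a']$ choose $h$ with $2^{-l}s-h\in[\frac12,\frac32]$. Condition on everything except the signs of the $d$ corresponding variables $\xi_{l,h}$. By Lemma D.2 (a), changing one sign from $+$ to $-$ increases $\theta_a(s)$ by an amount in $[\kappa/2,2\kappa]$, whatever the other signs are.

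As in Lubell (1966), generate the signs by starting from all $+$, flipping them in uniformly random order, and stopping after an independent $\mathrm{Bin}(d,\frac12)$ number of flips. Given the order, at most $C$ out of any $\lceil1/\kappa\rceil$ consecutive numbers of flips lead to the event in (D.3). The binomial weights are unimodal and at most $C(1+d)^{-1/2}$. So the probability is at most $C((1+d)^{-1/2}+\kappa)$. Since $\kappa\le J^{-1/2}$ and $d\le J$, this proves (D.3). Part (a) follows by successive conditioning, because $\theta_a$ is $\mathcal F_a$-measurable.

For (b), call $s\in\mathbb Z$ *admissible* if
$$|x-\gamma_j(s)|\le C\kappa2^j\qquad\text{and}\qquad\big|\operatorname{Re}\big[(x-\gamma_j(s))/V_j(s)\big]\big|\le C\kappa^22^j .$$
This condition is $\mathcal F_j$-measurable. By Lemma D.1 (b) and $\kappa^22^j\ge1$, it is necessary for $|\gamma(s)-x|\le2$.

If $s$ and $s'$ are admissible, then $|s-s'|\le C\kappa2^j$ by Lemma D.1 (b) and (c). Thus $V_j$ varies by $O(\kappa^2)$ between them, and
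$$\frac{x-\gamma_j(s')}{V_j(s')}=\frac{x-\gamma_j(s)}{V_j(s)}-(s'-s)+O(\kappa^32^j).$$
Taking real parts shows that there are at most $C\kappa^22^j$ admissible values.

Fix one of them, choose $h$ with $|2^{-j}s-h|\le\frac12$, and put $\zeta=\zeta_{j,h}$. By Lemma D.2 (a), replacing $\zeta$ by $0$ changes every $\theta_a(s)$ by $O(\kappa)$. So $\mathcal O(s)$ is contained in an event $\mathcal O'$ of the same form for the modified curve, with a larger constant $C_1$. The event $\mathcal O'$ does not involve $\zeta$.

The density of $\zeta$ is at most $\kappa^{-3}$. By Lemma D.2 (b), given all other coefficients, $|\gamma(s)-x|\le2$ has probability at most $C\kappa^{-3}4^{-j}$. Next, apply (D.3) successively with $a=a_l$ and $a'=\min\{a_{l-1},j-1\}$, using the trivial bound if $a_l\ge j$. This loses at most seven levels in each factor, so $P(\mathcal O'\mid\mathcal F_j)\le C^\nu\Pi$. Multiplying the three bounds proves (b). ∎

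### D.3 Proof of Theorem 2.3

Restrict $\gamma$ to $[-4n,4n]$. Property (2.1) is part of Lemma D.1. For (2.2) we use
$$\mathbb Ee^{\lambda|\Gamma\cap H|}=\sum_{S\subset H}(e^\lambda-1)^{|S|}P(S\subset\Gamma).\tag{D.4}$$
Only sets $S$ of diameter less than $2^J$ contribute.

*Step 1: a tree on $S$.* Let $|S|=k\ge1$, and break all ties lexicographically. Start with the first point $x_1$ of $S$. For $i\ge2$ let $x_i$ be a point of $S$ farthest from $\{x_1,\dots,x_{i-1}\}$, at distance $r_i$, and let its *parent* be a nearest point of this set. Then $r_2\ge r_3\ge\cdots$. Put $j_i=\lfloor\log_2r_i\rfloor$ and $j_1=J$.

Order the children of each point by their index. For $i\ge2$ let $\Delta_i=j_{i'}-j_i\ge0$, where $x_{i'}$ is the preceding sibling of $x_i$, or its parent if there is none. Call $x_i$ *far* if $2^{j_i}\ge64\kappa^{-2}$, and *near* otherwise. The far points are $x_2,\dots,x_{k'}$ for some $k'\ge1$.

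*Step 2: the probability of containing $S$.* We claim that
$$P(S\subset\Gamma)\le\frac Cn\prod_{i=2}^{k'}\frac C{\kappa2^{j_i}\sqrt{1+\Delta_i}} .\tag{D.5}$$
If $S\subset\Gamma$, there are integers $s_i\in[-4n,4n]$ with $|U+\gamma(s_i)-x_i|\le2$. By (2.1),
$$|s_i-s_{i'}|\ge2^{j_i-2}\qquad\text{for }i'<i\le k'.\tag{D.6}$$
Let $x_l$ be a far child of $x_i$. Then $2^{j_l-2}\le|s_l-s_i|\le16\cdot2^{j_l}$. So Lemma D.1 (c) gives, for a constant $C_1$,
$$\operatorname{dist}\big(\theta_{j_l}(s_i),\ \arg(x_l-x_i)+\pi\mathbb Z\big)\le C_1\kappa .\tag{D.7}$$
Let $E_i(s_i)$ be the event that $|U+\gamma(s_i)-x_i|\le2$ and that (D.7) holds for all far children of $x_i$. The constraints (D.7) form an event $\mathcal O(s_i)$ with $a_0=j_i$. Its product $\Pi_i$ is the product of $(1+\Delta_l)^{-1/2}$ over these children. We have
$$P(S\subset\Gamma)\le\sum P\big(E_1(s_1)\cap\dots\cap E_{k'}(s_{k'})\big),$$
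where the sum runs over all sequences satisfying (D.6).

Fix $s_1,\dots,s_{i-1}$ with $2\le i\le k'$, and put $j=j_i-6$. Condition on $U$, on $\mathcal F_j$, and on all coefficients that (D.2) attaches to $s_1,\dots,s_{i-1}$. This determines the earlier events. By (D.2) and (D.6), none of the coefficients of level at most $j$ attached to $s_i$ has been fixed. So Lemma D.3 (b), applied to $x=x_i-U$, bounds the sum over $s_i$ of the conditional probabilities of $E_i(s_i)$ by
$$C^{\nu_i+1}(\kappa2^{j_i})^{-1}\Pi_i,$$
where $\nu_i$ is the number of far children of $x_i$. We apply this for $i=k',\dots,2$.

Finally, $U$ has density $n^{-2}$ and $s_1$ takes $8n+1$ values. So Lemma D.3 (a) gives $\sum_{s_1}P(E_1(s_1))\le C^{\nu_1+1}\Pi_1/n$. Since $\sum_i\nu_i=k'-1$, this proves (D.5).

*Step 3: summation over $S$.* There are at most $4^{k-1}$ ordered rooted trees with $k$ vertices. Fix one, and sum (D.5) over the positions of its vertices in $H$, in reverse depth-first order. The factor of a vertex, which is $1$ if it is near, depends only on its own position and on vertices that precede it in depth-first order.

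At most $CK2^j$ points of $H$ lie within distance $2^{j+1}$ of the parent. So each vertex other than the root contributes at most
$$CK\kappa^{-2}+\sum_{\Delta=0}^J\frac{CK}{\kappa\sqrt{1+\Delta}}\le CKJ,$$
where the first term accounts for the near positions. The root contributes $C|H|/n$. Thus
$$\sum_{S\subset H,\ |S|=k}P(S\subset\Gamma)\le\frac{C|H|}n\,(CKJ)^{k-1}.$$
Since $J\le C\log(2n)$, the series (D.4) is dominated by a geometric one for $\lambda\le c/(K\log(2n))$, and (2.2) follows. ∎

## E Random connected sets

**Proposition E.1.** *Let $p\ge2$, let $n$ be a power of two, and let $\mathcal Z\subset\mathbb Z^p$ be a box with $q$ sites. There is a random connected set $F\subset\mathbb Z^p$, contained in the $6n$-neighborhood of $n\mathcal Z$ and with $|F|\ge c_1qn$, such that for an independent copy $F'$,*
$$\mathbb Ee^{\lambda|F\cap F'|}\le\exp(C\lambda qn^{2-p}).$$
*This holds for $0\le\lambda\le c_2/\log(2n)$ if $p=2$, and for $0\le\lambda\le c_2$ if $p\ge3$. The constants depend only on $p$. If $p=2$, then $F$ meets every column that contains a point of $n\mathcal Z$.*

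*Proof for $p=2$.* To each $z\in\mathcal Z$ attach a horizontal curve $nz+U+\gamma$ and a vertical curve $nz+U'+\mathrm i\gamma'$. All of them use independent copies of the variables in Theorem 2.3. Let $F$ be the union of their pixel sets.

Relative to $nz$, the horizontal curve stays at heights in $[-n/2,3n/2]$ and traverses the interval $[-5n/2,7n/2]$. The analogous statement holds for the vertical curve. So the horizontal curve of $z$ crosses the vertical curves of $z$ and $z\pm e_1$. Likewise, the vertical curve of $z$ crosses the horizontal curves of $z\pm e_2$. Hence $F$ is connected.

Each curve has at least $n$ pixels, all within distance $6n$ of $nz$. A pixel therefore belongs to boundedly many curves, and $|F|\ge c_1qn$.

Given $F'$, each curve of $F$ can meet only a fixed, bounded collection of curves of $F'$. Their union is a set $H$ with $K\le C$ and $|H|\le Cn$. The curves of $F$ are independent, and (2.2) holds by symmetry for the vertical ones too. Hence $\mathbb Ee^{\lambda|F\cap F'|}\le(1+C\lambda)^{2q}$.

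*Proof for $p\ge3$.* Write $n=2^J$. Let $\mathcal G$ be the union of the segments $[nz,nz+ne_i]$ over $z\in\mathcal Z$ and $i\le p$. Let $\psi(u)=\prod_i(1-|u_i|)_+$ and
$$\Phi(y)=y+\sum_{j=0}^Ja_j\sum_{h\in\mathbb Z^p}\xi_{j,h}\,\psi(2^{-j}y-h),\qquad a_j=c_02^{4j/5}\ (j<J),\quad a_J=c_0n,$$
where the $\xi_{j,h}$ are independent and uniform on $[-1,1]^p$. For small $c_0$, the perturbation is bounded by $n$ and has Lipschitz constant at most $1/2$. The same holds for its partial sums over $j$.

Thus $F=\operatorname{Pix}(\Phi(\mathcal G))$ is connected with $|F|\asymp qn$, and $|F\cap B(x,r)|\le Cr$ for $1\le r\le16n$. Each $x\in F$ has a *witness* $y\in\mathcal G\cap\mathbb Z^p$ with $|\Phi(y)-x|\le2$.

Order a finite set $S$ lexicographically. Let $r_i$ be the distance from $x_i$ to the earlier points, with $r_1=\infty$. If $r_i\ge16$, put $j=\min\{J,\lfloor\log_2r_i\rfloor-4\}$. The witness of $x_i$ has distance at least $2^{j+3}$ from all earlier witnesses, so it shares no coefficient of level at most $j$ with them.

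Given the levels larger than $j$, the witness must lie in a ball of radius $Ca_j$. This leaves at most $Ca_j$ candidates. Each candidate has a coefficient of level $j$ with $\psi\ge2^{-p}$, so it is a witness with conditional probability at most $Ca_j^{-p}$. Summing over the witnesses successively, as in Step 2 of Section D.3, and using the trivial bound if $r_i<16$, we obtain
$$P(S\subset F)\le\prod_{i:\,r_i\ge16n}Cn^{1-p}\prod_{i:\,r_i<16n}Cr_i^{-8/5}.$$

Join each point with $r_i<16n$ to a nearest earlier point. This turns $S$ into a rooted forest, and the bound factorizes over its trees. For every $x'$, the sum of $|x-x'|^{-8/5}$ over all $x\in F'$ with $0<|x-x'|<16n$ is bounded by a constant. Include a factor $e^\lambda-1\le2\lambda$ for each vertex. Then the total weight of all rooted trees in $F'$ is at most
$$|F'|\,n^{1-p}\sum_{k\ge1}(C\lambda)^k\le C\lambda qn^{2-p}$$
for $\lambda\le c_2$. The total weight of all forests is at most the exponential of this. The expansion (D.4), applied to $F$ and $H=F'$, completes the proof. ∎

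## References

Addario-Berry, L., Broutin, N., Devroye, L. and Lugosi, G. (2010). On combinatorial testing problems. *Ann. Statist.* 38, 3063–3092.

Arias-Castro, E., Candès, E. J. and Durand, A. (2011). Detection of an anomalous cluster in a network. *Ann. Statist.* 39, 278–304.

Arias-Castro, E., Candès, E. J., Helgason, H. and Zeitouni, O. (2008). Searching for a trail of evidence in a maze. *Ann. Statist.* 36, 1726–1757.

Arias-Castro, E., Donoho, D. L. and Huo, X. (2005). Near-optimal detection of geometric objects by fast multiscale methods. *IEEE Trans. Inform. Theory* 51, 2402–2425.

Arias-Castro, E. and Grimmett, G. R. (2013). Cluster detection in networks using percolation. *Bernoulli* 19, 676–719.

Benjamini, I., Pemantle, R. and Peres, Y. (1998). Unpredictable paths and percolation. *Ann. Probab.* 26, 1198–1211.

Bonnerjee, S., Karmakar, S. and Michailidis, G. (2026). Fast localization of anomalous patches in spatial data under dependence. arXiv:2603.27546.

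Burkholder, D. L. (1973). Distribution function inequalities for martingales. *Ann. Probab.* 1, 19–42.

Chatterjee, S. and Zeitouni, O. (2018). Thresholds for detecting an anomalous path from noisy environments. *Ann. Appl. Probab.* 28, 2635–2663.

Häggström, O. and Mossel, E. (1998). Nearest-neighbor walks with low predictability profile and percolation in $2+\epsilon$ dimensions. *Ann. Probab.* 26, 1212–1231.

Jones, P. W. (1990). Rectifiable sets and the traveling salesman problem. *Invent. Math.* 102, 1–15.

Kirch, C., Klein, P. and Meyer, M. (2023). Scan statistics for the detection of anomalies in $M$-dependent random fields with applications to image data. arXiv:2311.09961.

Lacoin, H. (2010). New bounds for the free energy of directed polymers in dimension 1+1 and 1+2. *Comm. Math. Phys.* 294, 471–503.

Lubell, D. (1966). A short proof of Sperner's lemma. *J. Combin. Theory* 1, 299.

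Qian, J. and Saligrama, V. (2014). Efficient minimax signal detection on graphs. arXiv:1411.6203.

Sharpnack, J. and Arias-Castro, E. (2016). Exact asymptotics for the scan statistic and fast alternatives. *Electron. J. Stat.* 10, 2641–2684.

Sharpnack, J., Krishnamurthy, A. and Singh, A. (2013). Near-optimal anomaly detection in graphs using Lovász extended scan statistic. arXiv:1312.3291.
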